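# Stability implies attraction in Horndeski cosmologies

Claude

*Autonomous unpublished manuscript*

## Abstract

An attracting cosmological background need not have stable perturbations. We prove a converse in the full Horndeski theory. Consider a spatially flat history that is free of ghost and gradient instabilities and ends in an expanding phase of general relativity. The square root of its sensitivity to the initial scalar velocity, integrated over the comoving horizon, is bounded by a length that depends only on the final state. For most initial times, deviations are therefore suppressed at least as the inverse square of the horizon. The bound is optimal, since every sensitivity profile that obeys it occurs in some stable model. We give versions for finite deviations, perfect fluids and shear. We also obtain the sensitivity in closed form for Genesis with gravitational backreaction and across a nonsingular bounce.

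## I. Introduction

Inflation enlarges the comoving horizon [1] and also makes the later evolution insensitive to the initial velocity of the inflaton [2]. An alternative history of the early Universe should account for both properties. Horndeski theory [3,4] contains several candidates, among them Galilean Genesis [5,6] and bounces with strong gravity in the past [7]. Their perturbations must be free of ghost and gradient instabilities. This requirement is severely constrained by no-go theorems, which rest on the monotonicity of a single background quantity [8–11].

Dependence on initial data is usually treated as a separate question. Ageeva and Sharofeev [12] measured it by the Jacobian of the map between the scalar velocities at two fixed values of the field. They worked in the subclass $G_4=G_4(\phi)$, $G_5=0$, numerically for two Genesis models and analytically for one contracting model. They found that attraction does not imply stability, and left the passage through the bounce open. Kotenko and Vernov [13] then integrated a scale-covariant family containing the contracting model. They showed that the off-attractor contracting solutions of that model are past-incomplete. These results concern particular Lagrangians.

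In this work we ask what stability implies about attraction when the Lagrangian is arbitrary. Let $\mathcal J(t)$ be the factor by which a fractional deviation of $\dot\phi$ changes between time $t$ and a final time $t_f$. For every stable history ending in expanding general relativity, we prove

$$
\int^{t_f}\sqrt{\mathcal J(t)}\;\frac{c_Sc_T\,dt}{a}\le L_f . \tag{1}
$$

Here $c_S$ and $c_T$ are the scalar and tensor propagation speeds. If the final stage is driven by a canonical scalar, then $L_f=[a(-\dot H)^{1/2}]^{-1}$ at $t_f$. This is of the order of the comoving Hubble radius unless the field rolls slowly. A stable solution of the horizon problem is thus automatically an attractor in the sense of (1). We also show that (1) cannot be improved.

Two ingredients are not new. One is the monotonicity behind the no-go theorems. The other is the $a^{-3}$ focusing of homogeneous trajectories, familiar from the Hamilton–Jacobi method [2] and from Liouville's theorem [14–16]; see Ref. [17] for the reduced phase space of Horndeski theory. Without matter, this focusing also follows from the long-wavelength limit of the quadratic action of Ref. [4]. Our contribution is the inequality that links the two ingredients, its converse, and its consequences.

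Section II gives the background equations and stability conditions. Section III derives the section map, and Section IV specifies the models of Ref. [12]. Section V proves the bound and applies the results. Section VI concludes.

## II. Background evolution and stability in Horndeski theory

### A. Cosmological background equations

We use the Horndeski action with smooth functions $G_2,\dots,G_5$ of $\phi$ and $X=-(\partial\phi)^2/2$, in the conventions of Refs. [4,12]. The metric is

$$ds^2=-N^2dt^2+a^2d\mathbf x^2 .$$

Put $u=\dot\phi/N$ and $H=\dot a/(Na)$. Up to a boundary term the action is $\int dt\,Na^3\ell(\phi,u,H)$, where

$$
\begin{aligned}
\ell={}&G_2-u\Gamma_\phi+3H\,(uG_3-\Gamma-2uG_{4\phi})\\
&-6H^2(G_4-2XG_{4X}+XG_{5\phi})+2H^3uXG_{5X}.
\end{aligned}\tag{2}
$$

Here $X=u^2/2$, and $\Gamma(\phi,u)$ is any function with $\Gamma_u=G_3$. Subscripts denote partial derivatives. After variation we set $N=1$. We consider rolling solutions and choose the sign of $\phi$ so that $u>0$.

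We allow up to two minimally coupled perfect fluids with $p_A=w_A\rho_A$, $w_A\ge0$ and $\rho_A>0$. Their logarithmic number densities $\nu_A$ obey $\dot\nu_A=-3H$ and $d\rho_A/d\nu_A=\rho_A+p_A$. We write $\rho$ and $p$ for the totals, and $h=\rho+p\ge0$. The case without fluids is included.

With the momenta $j=\ell_u$ and $\Pi=\ell_H$, the metric equations are

$$
\mathcal E+\rho=0,\qquad \mathcal E:=uj+H\Pi-\ell, \tag{3}
$$

$$
\mathcal P+p=0,\qquad \mathcal P:=\ell-H\Pi-\tfrac13\dot\Pi . \tag{4}
$$

Substituting (2) reproduces the standard $\mathcal E$ and $\mathcal P$ of Ref. [4]. For $u\ne0$, the scalar equation follows from (3) and (4).

### B. Stability conditions

The coefficients of the quadratic action are built from [4]

$$
\mathcal G_T=-\tfrac16\ell_{HH},\qquad
\Theta=-\tfrac16\mathcal E_H,\qquad
\Sigma=\tfrac12(u\mathcal E_u+H\mathcal E_H), \tag{5}
$$

and from $\mathcal F_T=2[G_4-X(\ddot\phi G_{5X}+G_{5\phi})]$. The tensor speed is given by $c_T^2=\mathcal F_T/\mathcal G_T$. Define

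$$
Q:=\Sigma\mathcal G_T+3\Theta^2,\qquad \omega:=\frac{\Theta}{a\mathcal G_T^2}. \tag{6}
$$

The scalar kinetic coefficient is $\mathcal G_S=\mathcal G_TQ/\Theta^2$. The scalar speed is determined by

$$
-\dot\omega=\frac{\Theta^2c_T^2+Qc_S^2+\frac12\mathcal G_Th}{a\mathcal G_T^3}. \tag{7}
$$

This is Eq. (25) of Ref. [18], with the coefficients $(w_1,w_2,w_3,w_4)$ of that paper equal to $(\mathcal G_T,2\Theta,3\Sigma,\mathcal F_T)$. For $h=0$, it is the familiar relation $d(1/\omega)/dt=a(\mathcal F_S+\mathcal F_T)$, where $\mathcal F_S=c_S^2\mathcal G_S$.

We call a solution *stable* on an interval if, throughout that interval,

$$
\mathcal G_T>0,\qquad Q>0,\qquad c_T^2>0,\qquad c_S^2>0 . \tag{8}
$$

These conditions remain meaningful where $\Theta=0$. On a stable solution we introduce a comoving length and a horizon element,

$$
L:=\frac{\mathcal G_T}{a\sqrt Q},\qquad d\tau:=\frac{c_Sc_T\,dt}{a}. \tag{9}
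$$

For $c_T=1$, the integral of $d\tau$ is the comoving sound horizon.

In general relativity with Planck mass $M$, one has $\Theta=M^2H$, so expansion means $\Theta>0$. For a canonical scalar, $Q=M^2X$. If there are no fluids, this gives $L=[a(-\dot H)^{1/2}]^{-1}$.

## III. The general reduction scheme

### A. Phase-space variables and the Friedmann constraint

Equation (3) gives $\mathcal E_H=u\ell_{uH}+H\ell_{HH}$ and $\mathcal E_u=u\ell_{uu}+H\ell_{uH}$. Combining these with (5), we find

$$
u\ell_{uH}=6(H\mathcal G_T-\Theta),\qquad
u^2\ell_{uu}=2\Sigma+12H\Theta-6H^2\mathcal G_T . \tag{10}
$$

Therefore

$$
u^2(\ell_{uu}\ell_{HH}-\ell_{uH}^2)=-12\,Q . \tag{11}
$$

Where $Q\ne0$, the map $(u,H)\mapsto(j,\Pi)$ is locally invertible, and $d\mathcal E=u\,dj+H\,d\Pi$ at fixed $\phi$. Since $u\ne0$, the constraint can be solved locally for $j(\phi,\Pi,\nu)$, with

$$
j_\Pi=-\frac Hu,\qquad j_{\nu_A}=-\frac{\rho_A+p_A}{u}. \tag{12}
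$$

Thus $(\Pi,\nu)$ are regular coordinates on each section of constant $\phi$. They remain regular at a bounce, and also at $\Theta=0$, where two roots of the Friedmann constraint merge.

### B. The section map

Equations (3) and (4) give $\dot\Pi=3(uj+h)$. With $\phi$ as the evolution parameter, the system becomes

$$
\frac{d\Pi}{d\phi}=3j-3\sum_Aj_{\nu_A},\qquad \frac{d\nu_A}{d\phi}=3j_\Pi . \tag{13}
$$

The mixed derivatives cancel in the divergence of this vector field, which equals $3j_\Pi=-3\,d\ln a/d\phi$. Liouville's formula then gives, between sections $\phi_i$ and $\phi_f$,

$$
\det\frac{\partial(\Pi_f,\nu_f)}{\partial(\Pi_i,\nu_i)}=\frac{a_i^3}{a_f^3}. \tag{14}
$$

To return to the velocity, vary the constraint at fixed $\phi$ and $\nu$. Since $u\mathcal E_u=2\Sigma+6H\Theta$, we have

$$\delta H=\Big(H+\frac{\Sigma}{3\Theta}\Big)\,\delta\ln u .$$

Using (10), we obtain

$$
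\delta\Pi=\ell_{HH}\,\delta H+u\ell_{uH}\,\delta\ln u=-\frac{2Q}{\Theta}\,\delta\ln u . \tag{15}
$$

Hence, if $Q\neq0$ along the solution and $\Theta\ne0$ at its two endpoints,

$$
\mathcal J:=\det\frac{\partial(\ln u_f,\nu_f)}{\partial(\ln u_i,\nu_i)}=\frac{W_i}{W_f},
\qquad W:=\frac{a^3Q}{\Theta}. \tag{16}
$$

On a stable solution, $W=1/(\omega L^2)$.

Without fluids, $\mathcal J$ is the ratio of the final to the initial value of $\delta\dot\phi/\dot\phi$ at fixed $\phi$. With fluids, it is the corresponding ratio of phase-space volumes. A redefinition of the scalar shifts $\ln u$ by a function of $\phi$, so $\mathcal J$ does not depend on how the field is parametrized. Reference [12] uses $\psi=e^{-\lambda\phi}$ and $v=\dot\psi$. Its Jacobian is

$$
J=\frac{\partial v_f}{\partial v_i}=\frac{v_f}{v_i}\,\mathcal J . \tag{17}
$$

## IV. Models

The general results do not depend on a model. For the applications we need $\Theta$ and $Q$ in the examples of Ref. [12], which contain no fluids.

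### A. Generalized Galilean Genesis

Both Genesis models have

$$G_2=\psi^{-2\alpha-2}g_2(Y),\qquad G_3=\psi^{-2\alpha}Y,\qquad G_4=M^2/2,\qquad G_5=0,$$

where $Y=\psi^2X$ and $\alpha,\lambda>0$. They differ only in $g_2$. The constraint function is

$$
\mathcal E=\psi^{-2\alpha-2}\hat\rho(Y)+6Hb-3M^2H^2,
$$

with $b=\sqrt2\,Y^{3/2}\psi^{-2\alpha-1}$ and $\hat\rho=2Yg_2'-g_2-4\lambda(\alpha-1)Y^2$. Equations (5) and (6) give

$$
\Theta=M^2H-b,\qquad Q=M^2\psi^{-2\alpha-2}\,Y\hat\rho'+6M^2Hb+3b^2 . \tag{18}
$$

A Genesis solution has $Y\to Y_0>0$, $a\to\text{const}$ and $H\propto\psi^{-2\alpha-1}$ as $\psi\to\infty$. Here $Y_0$ is a simple root of $\hat\rho$ [6].

### B. Power-law contraction preceding a bounce

For the contracting model of Refs. [7,12], with $d_3=-2$, $\lambda=1$ and $\mu>1$,

$$
\mathcal G_T=\mathcal F_T=\hat g\,e^{2\mu\phi},\qquad
\mathcal E=-\mathcal G_T\,(3H^2+6Hu+c_2e^{2\phi}).
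$$

It follows that

$$
\Theta=\mathcal G_T(H+u),\qquad Q=3\mathcal G_T^2u^2 .
$$

The stable power-law solution has $a\propto|t|^\chi$ and $u=1/|t|$, with $t<0$ and $0<\chi<1$. On this solution,

$$
L=\frac{|t|}{\sqrt3\,a},\qquad
W=\frac{3a^3\mathcal G_T}{(1-\chi)|t|}\propto|t|^{-\gamma},\qquad \gamma=2\mu+1-3\chi . \tag{19}
$$

Equation (16) thus recovers the attraction exponent $\gamma$ of Refs. [12,13].

## V. Sensitivity to initial conditions

### A. The general bound

Consider a solution that is stable for $t_-<t\le t_f$, where $t_-$ may be $-\infty$. Assume that $\Theta(t_f)>0$. Write $\mathcal J(t)=W(t)/W_f$ for the sensitivity between $t$ and $t_f$.

By (7), $\omega$ is strictly decreasing. Hence $\omega(t)>\omega_f>0$ at all earlier times, and $\Theta$, $W$ and $\mathcal J$ are positive. This is the step used in the no-go theorems [8–11].

We now keep more than the sign of (7). Completing the square gives the identity

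$$
-\dot\omega=\frac{2\omega}{L}\frac{d\tau}{dt}
+\frac{(\Theta c_T-\sqrt Q\,c_S)^2+\frac12\mathcal G_Th}{a\mathcal G_T^3}. \tag{20}
$$

The last term is nonnegative. Since $W=1/(\omega L^2)$, we obtain

$$
-\frac{d\ln\omega}{d\tau}\ge\frac2L,
\qquad\text{or equivalently}\qquad
\frac{d}{d\tau}\,\omega^{-1/2}\ge\sqrt W . \tag{21}
$$

Integrate the first form and insert the result into $\mathcal J=\omega_fL_f^2/(\omega_iL_i^2)$. Then integrate the second form and divide by $\sqrt{W_f}=\omega_f^{-1/2}/L_f$. This proves our main result.

*In any Horndeski theory, a solution that is stable on $[t_i,t_f]$ and has $\Theta(t_f)>0$ satisfies*

$$
0<\mathcal J(t_i)\le\frac{L_f^2}{L_i^2}\,\exp\left(-2\int_{t_i}^{t_f}\frac{d\tau}{L}\right), \tag{22}
$$

$$
\int_{t_i}^{t_f}\sqrt{\mathcal J}\,d\tau\le L_f\left(1-\sqrt{\omega_f/\omega_i}\right)<L_f . \tag{23}
$$

*The non-strict inequalities are saturated exactly when there are no fluids and $\mathcal F_S=\mathcal F_T$ throughout the interval.*

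Letting $t_i\to t_-$ gives (1). Nothing has been assumed about the sign of $H$ or $\dot H$, or about slow variation.

Let $\Delta\tau(t)=\int_t^{t_f}d\tau$ be the horizon accumulated after time $t$. Equation (23) has two direct consequences.

First, the set of times at which $\mathcal J\ge r$ has $\tau$-length less than $L_f/\sqrt r$. Hence, for any $K>1$,

$$
\mathcal J<\left(\frac{KL_f}{\Delta\tau(t_i)}\right)^2 \tag{24}
$$

on more than a fraction $1-1/K$ of $[t_i,t_f]$, measured by $\tau$. For example, a stable stage with $\Delta\tau=e^{60}L_f$ has $\mathcal J<10^4e^{-120}$ for 99% of the initial times.

Second, suppose the past horizon is infinite. Then

$$
\liminf_{t\to t_-}\;\Delta\tau^2\,\mathcal J=0 , \tag{25}
$$

because otherwise the integral in (1) would diverge. In particular, a power law $\mathcal J\propto\Delta\tau^{-n}$ must have $n>2$.

For the contraction (19), $n=\gamma/(1-\chi)$. The condition $n>2$ is then precisely $2\mu>1+\chi$, the condition imposed in Ref. [7] to evade the no-go theorem.

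### B. Optimality

We first need a reconstruction of the kind used in Ref. [19]. Prescribe smooth functions $a>0$, $\phi$, $\mathcal G_T$, $\mathcal F_T$, $\Theta$ and $\Sigma$ of time, with $\dot\phi>0$. Let $X_0(\phi)$ be the prescribed value of $X$, and put $x=X-X_0(\phi)$. To any starting Lagrangian with $G_5=0$, add

$$
\delta G_4=f_1+f_2x,\qquad \delta G_3=f_3x,\qquad \delta G_2=f_4+f_5x+f_6x^2 , \tag{26}
$$

where the $f_m$ depend on $\phi$ only. On the background $x=0$, and the $f_m$ are fixed in turn:

1. The prescribed $\mathcal F_T=2G_4$ and $\mathcal G_T=2(G_4-2XG_{4X})$ fix $f_1$ and $f_2$.
2. The prescribed $\Theta$ fixes $f_3$, which enters as $-uX_0f_3$.
3. The equation $\mathcal P=0$ fixes $f_4$, which enters with unit coefficient.
4. The equation $\mathcal E=0$ fixes $f_5$, which enters as $2X_0f_5$.
5. The prescribed $\Sigma$ fixes $f_6$, which enters as $4X_0^2f_6$.

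No step involves a function fixed at a later step. The prescribed data are therefore realized by a solution without fluids. The corrections vanish on every open interval where the starting Lagrangian already produces these data.

Now take smooth positive functions $a$, $c_S$, $c_T$ and $\mathcal J$ on $(t_-,t_f]$, with $\mathcal J(t_f)=1$. Take also a number $L_f$ for which (1) holds. Then

$$
y(t):=L_f-\int_t^{t_f}\sqrt{\mathcal J}\,d\tau
$$

is positive and has $\dot y>0$. Up to an irrelevant normalization of the action, prescribe $\phi=t$ and

$$
\mathcal F_T=\frac{y\dot y}{a},\quad
\mathcal G_T=\frac{\mathcal F_T}{c_T^2},\quad
\Theta=\frac{a\mathcal G_T^2}{y^2},\quad
Q=\frac{\Theta^2c_T^2}{c_S^2}. \tag{27}
$$

The value of $Q$ fixes $\Sigma$ through (6).

With these choices, $\omega=y^{-2}$ and

$$\frac{\Theta^2c_T^2}{a\mathcal G_T^3}=\frac{\dot y}{y^3}=-\frac{\dot\omega}{2}.$$

Equation (7) therefore returns the prescribed $c_S$, and the solution is stable. Moreover, $W=(dy/d\tau)^2=\mathcal J$, and $L(t_f)=y(t_f)=L_f$. We have shown the following.

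*For any prescribed scale factor, propagation speeds and $L_f$, inequality (1) is necessary and sufficient for $\mathcal J(t)$ to be the sensitivity of a stable Horndeski solution with $\Theta(t_f)>0$.*

The constant in (1) is therefore optimal, and every exponent $n>2$ occurs. For $c_T=1$ one may take $f_2=0$, so the bound is optimal already in the subclass of Ref. [12]. The construction also allows tall, narrow peaks in $\mathcal J$. Thus (24) cannot be extended to every initial time.

### C. Finite deviations, shear and gradients

**Finite deviations.** Omit the fluids. Consider a set $S$ of final states at $\phi_f$, lying on one branch with $\Theta_f>0$ and labelled by $s=\ln u_f$. Let its measure $w_f$ be finite and positive. Assume that each solution is stable for $\phi_-<\phi\le\phi_f$.

Normalize $a_f=1$. Suppose that $L_f\le\bar L$ and $d\tau/d\phi\ge m(\phi)\ge0$ for all $s\in S$. The width of this family in $\ln u$, counted with multiplicity, is

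$$
w(\phi)=\int_S\frac{ds}{\mathcal J(\phi,s)} .
$$

If $S$ is an interval, then $w$ equals $|\ln(u_2/u_1)|$ for its two boundary solutions, however far apart they are.

Jensen's inequality for the convex function $z^{-1/2}$ gives

$$\sqrt{w_f/w}\le \frac1{w_f}\int_S\sqrt{\mathcal J}\,ds .$$

Multiply by $m$, integrate over $\phi$, and use (1) for each $s$. The result is the nonlinear bound

$$
\int_{\phi_-}^{\phi_f}\sqrt{\frac{w_f}{w(\phi)}}\;m(\phi)\,d\phi\le\bar L . \tag{28}
$$

Suppose now that $\int m\,d\phi=\infty$, and that all the solutions stay in a band $|\ln(u/u_0(\phi))|\le B$ around some reference velocity $u_0(\phi)$. The constraint has at most three simple roots for $H$, so $w\le6B$. This contradicts (28). A general set of final states is a countable union of sets with bounded $s$ and bounded $L_f$. We conclude:

*Stable solutions with $\Theta_f>0$ whose past horizon diverges uniformly in this sense, and whose velocity stays within a fixed factor of a reference velocity, form a set of measure zero.*

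This is a model-independent counterpart of the isolation of the power-law solution found in Ref. [13].

**Shear.** The homogeneous tensor equation gives $\sigma\propto1/(a^3\mathcal G_T)$ for an infinitesimal shear $\sigma$. The normalized shear $\sigma\mathcal G_T/\Theta$, which equals $\sigma/H$ in general relativity, changes by the factor

$$\mathcal J_\sigma=\frac{(a^3\Theta)_i}{(a^3\Theta)_f}.$$

Keeping only the first term in (7) gives

$$\frac{d}{dt}\,\omega^{-1/2}>\frac{c_T^2}{2a}\sqrt{a^3\Theta}.$$

Under the hypotheses of (23), integration yields

$$
\int_{t_i}^{t_f}\sqrt{\mathcal J_\sigma}\;\frac{c_T^2\,dt}{a}<\frac{2\mathcal G_T}{a\Theta}\bigg|_{t_f}. \tag{29}
$$

For a final state in general relativity, the right-hand side is $2/(a_fH_f)$.

**Gradients.** Without fluids, a linear scalar mode in unitary gauge obeys [4]

$$
\frac{d}{dt}(a^3\mathcal G_S\dot\zeta)+a\mathcal F_Sk^2\zeta=0,\qquad \delta N=\frac{\mathcal G_T}{\Theta}\dot\zeta .
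$$

Its fractional velocity deviation is $\epsilon=-\delta N$. Hence $d(W\epsilon)/dt=k^2a\mathcal F_S\zeta$. Under the same hypotheses, $0<a\mathcal F_S<d(1/\omega)/dt$, and so

$$
|\epsilon_f-\mathcal J\epsilon_i|\le k^2L_f^2\,\sup_{[t_i,t_f]}|\zeta| . \tag{30}
$$

This holds for every $k$. The gradient correction to the homogeneous map is controlled by the final length $L_f$ and the amplitude of $\zeta$, whatever the intermediate history.

### D. Generalized Genesis models

Write (18) as $Q=M^2\psi^{-2\alpha-2}Y\hat\rho'\,(1+q)$, which defines $q$. Equations (16) and (17) give the exact Jacobian on either Friedmann branch:

$$
J=\left[\Big(\frac{\psi_f}{\psi_i}\Big)^{2\alpha+2}\frac{v_i\,\hat\rho'(Y_i)}{v_f\,\hat\rho'(Y_f)}\right]
\frac{a_i^3}{a_f^3}\,\frac{1+q_i}{1+q_f}\,\frac{\Theta_f}{\Theta_i}. \tag{31}
$$

The bracket is the expression obtained in Ref. [12] by neglecting gravity. The remaining factors contain the backreaction that was computed numerically there. In particular, $J\to0$ as the endpoint approaches a fold, $\Theta_f\to0$.

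On a Genesis solution, $q=O(\psi^{-2\alpha})$ and $\Theta\simeq\theta_0\psi^{-2\alpha-1}$. If $\theta_0\ne0$, then at large $\psi_i$ and $\psi_f$,

$$
J\simeq\frac{\psi_f}{\psi_i}. \tag{32}
$$

The attraction exponent of the Genesis solution itself is thus $1$ for every $\alpha$. The exponent $2\alpha+2$ applies when the deviation is large enough to make $\Theta$ nearly constant. These two limits were identified for $\alpha=1$ in Ref. [5]. Equation (31) also covers the crossover between them.

As a check, take the first model of Ref. [12], $g_2=-Y+Y^2$. For this model,

$$
\theta_0=\frac{(1-4\alpha\lambda)\,Y_0^{3/2}}{\sqrt2\,(2\alpha+1)\lambda}.
$$

The benchmark has $\alpha=2.02$, $\lambda=0.25$, $M=1$ and $(\psi_i,\psi_f)=(100,50)$, with an initial velocity offset of $-10^{-4}$. The constraint gives $\Theta_i\simeq\pm1.056\times10^{-8}$. At leading order,

$$\Theta_f-\Theta_i\simeq\theta_0\,(\psi_f^{-2\alpha-1}-\psi_i^{-2\alpha-1})\simeq-5.45\times10^{-10}.$$

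The inverse of the bracket in (31) is about $65.67$, and the factors containing $a$ and $q$ are negligible. Thus $1/J\simeq65.67/(1\mp0.0516)$, that is, $69.24$ and $62.45$. These are the values tabulated in Ref. [12].

Stable Genesis in this model requires $4\alpha\lambda>1$, so $\Theta<0$. Equation (32) gives $n=1$, which violates (1). The hypothesis $\Theta_f>0$ therefore cannot be dropped.

### E. Passage through the Horndeski bounce

Let the contracting model of Sec. IV B apply up to a time $t_e<0$. From a later time $t_k$ onward, let the theory be general relativity with a canonical massless scalar in an expanding Universe. Allow any stable Horndeski interpolation between the two stages.

During the final kination stage,

$$W=3M^2a^3H=\text{const},\qquad L=\frac{1}{\sqrt3\,aH}.$$

For all $t_i\le t_e$ and $t_f\ge t_k$, Eqs. (16) and (19) give

$$
\mathcal J=\Big(\frac{t_e}{t_i}\Big)^{\gamma}\,T,\qquad
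T=\frac{a_e^3\,\mathcal G_T(t_e)}{(1-\chi)\,|t_e|\,M^2a_k^3H_k}. \tag{33}
$$

The interpolation enters only through $a_k^3H_k$. Equation (22) bounds the transfer factor:

$$
T<\frac{L_k^2}{L_e^2}=\left(\frac{a_e}{|t_e|\,a_kH_k}\right)^2 . \tag{34}
$$

This inequality is equivalent to $\omega_k<\omega_e$, and it is the only restriction. To see this, take any $a_k,H_k>0$ with $\omega_k=H_k/(M^2a_k)<\omega_e$. Join the two stages smoothly by choosing:

- an increasing $\phi(t)$, using the shift symmetry of the final stage;
- a scale factor with one minimum;
- a function $\omega$ with $\dot\omega<0$, and a positive $Q$;
- $\mathcal G_T=\mathcal F_T=(\vartheta/a)\,d(1/\omega)/dt$, with $0<\vartheta(t)<1$.

The last choice can match both stages, because both are stable and have $c_T=1$. Set $\Theta=a\omega\mathcal G_T^2$. Equation (7) then gives $c_S^2>0$.

Now apply (26) to any smooth interpolation of the two Lagrangians. This realizes the chosen history and leaves the initial and final stages unchanged. At fixed $a_k^3H_k$, the inequality $\omega_k<\omega_e$ holds for large enough $a_k$, so every $T>0$ occurs.

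This answers the question left open in Ref. [12].

*The power-law suppression acquired during contraction survives every stable bounce with its exponent unchanged. The bounce multiplies it by the constant $T$, which can either weaken or enhance it, and the subsequent kination leaves it unchanged.*

## VI. Conclusions

In Horndeski cosmology, attraction and stability are related in one direction. Attraction does not imply stability [12]. Stability does imply attraction, in the sense of (1), for every history that ends in expanding general relativity. The inequality characterizes the possible sensitivity profiles completely, and its critical decay rate is the inverse square of the comoving horizon. The same identity controls finite deviations, linear shear and gradient corrections.

The statements are classical and concern spatially flat backgrounds. They hold on finite intervals, so they can be applied to a weakly coupled part of a history. We have not established weak coupling for the models constructed in Secs. V B and V E. With fluids, the bound concerns phase-space volume, and individual directions need not contract. Beyond Horndeski theory, Eq. (7) is modified and the proof does not apply. Whether a comparable bound survives there remains open.

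## References

[1] A. H. Guth, Phys. Rev. D **23**, 347 (1981).

[2] D. S. Salopek and J. R. Bond, Phys. Rev. D **42**, 3936 (1990).

[3] G. W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974).

[4] T. Kobayashi, M. Yamaguchi and J. Yokoyama, *Generalized G-inflation: Inflation with the most general second-order field equations*, arXiv:1105.5723.

[5] P. Creminelli, A. Nicolis and E. Trincherini, *Galilean Genesis: an alternative to inflation*, arXiv:1007.0027.

[6] S. Nishi and T. Kobayashi, *Generalized Galilean Genesis*, arXiv:1501.02553.

[7] Y. Ageeva, P. Petrov and V. Rubakov, *Generating cosmological perturbations in non-singular Horndeski cosmologies*, arXiv:2207.04071.

[8] M. Libanov, S. Mironov and V. Rubakov, *Generalized Galileons: instabilities of bouncing and Genesis cosmologies and modified Genesis*, arXiv:1605.05992.

[9] T. Kobayashi, *Generic instabilities of nonsingular cosmologies in Horndeski theory: A no-go theorem*, arXiv:1606.05831.

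[10] R. Kolevatov and S. Mironov, *Cosmological bounces and Lorentzian wormholes in Galileon theories with an extra scalar field*, arXiv:1607.04099.

[11] S. Mironov, V. Rubakov and V. Volkova, *Bounce beyond Horndeski with GR asymptotics and γ-crossing*, arXiv:1807.08361.

[12] Y. A. Ageeva and A. K. Sharofeev, *Attractors and initial-condition sensitivity in Horndeski cosmologies*, arXiv:2610.36036.

[13] M. A. Kotenko and S. Yu. Vernov, *Integrable Horndeski Cosmological Models: Past-Incompleteness of General Bounce Solutions*, arXiv:2612.50147.

[14] G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B **281**, 736 (1987).

[15] G. N. Remmen and S. M. Carroll, *Attractor Solutions in Scalar-Field Cosmology*, arXiv:1309.2611.

[16] D. Sloan, *Minimal Coupling and Attractors*, arXiv:1407.3977.

[17] D. C. Edwards, *The effective two-dimensional phase space of cosmological scalar fields*, arXiv:1605.05995.

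[18] A. De Felice and S. Tsujikawa, *Conditions for the cosmological viability of the most general scalar-tensor theories and their applications to extended Galileon dark energy models*, arXiv:1110.3878.

[19] J. Kennedy, L. Lombriser and A. Taylor, *Reconstructing Horndeski models from the effective field theory of dark energy*, arXiv:1705.09290.
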